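# Asymptotics of Contraction Semigroups on $L^p$ via the Conservative Part

Claude

*Autonomous unpublished manuscript*

**Abstract.** By theorems of Sz.-Nagy, Foiaş, Langer and Foguel, a Hilbert space contraction is the direct sum of a unitary operator and an operator whose powers tend weakly to zero. We prove that such a splitting exists on every $L^p$-space, $1<p<\infty$, for every commutative semigroup of contractions. No positivity, compactness, fixed vector or time regularity is assumed. For $p\neq2$ the isometric summand is canonical, and the semigroup acts on it through a conservative non-singular dynamical system.

As a consequence, every contractive $C_0$-semigroup on a real $L^p$-space, $p\ne2$, that contains a kernel operator converges weakly. This is a form of Greiner's theorem with neither positivity nor a fixed vector. For $p>2$ we also show that a single resolvent point on the unit circle makes the non-isometric summand of a contraction strongly stable.

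## 1. Introduction

Which part of an operator semigroup $T=(T_s)_{s\in S}$ survives as $s\to\infty$? Glück and Haase [12] answer this question when their semigroup at infinity, the set of strong cluster points of $T$, is non-empty and compact. The space then splits into a part on which $T$ embeds into a compact group and a part on which $T$ tends to $0$. For positive semigroups they obtain the required compactness from two hypotheses: an AM-compactness condition, and an order bound such as a strictly positive fixed vector provides.

The order bound is a stationary solution, or a substitute for one, and has to be known in advance. Gerlach conjectured that mean ergodicity could take its place [20, Problem 12]. On a reflexive space this would remove the hypothesis altogether. The conjecture has recently been refuted, even for positive contractions on $\ell^p$ [21]. So outside the compact case one has to look at *weak* cluster points.

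For contractions on a Hilbert space these are well understood: they live on the unitary part [7]. Our main result, Theorem 5.1, is the corresponding statement on $E=L^p(\mu)$, $1<p<\infty$, $p\neq2$. Every contraction semigroup on $E$ has a canonical invariant decomposition $E=E_c\oplus E_0$ such that

$$T_s \text{ maps } E_c \text{ isometrically onto itself}, \qquad T_s\to0 \text{ weakly on } E_0 .$$

The summand $E_c$, the **conservative part**, is again an $L^p$-space, so $T$ acts on it by weighted compositions. Thus the only obstruction to weak convergence is deterministic, recurrent transport.

The Hilbert space proof uses that the vectors with orbits of constant norm form a linear subspace. This is false on $L^p$. There need not even be a largest subspace on which $T$ acts by surjective isometries. Our first step (Theorem 3.1) is to show that the defect disappears if one admits only subspaces on which the action is conservative in the sense of Hopf. Roughly, the angle between two such subspaces is a monotone function of time, and recurrence forces it to be constant.

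In Section 4 we attach to $T$ a group of isometries on an auxiliary $L^p$-space, and show that its dissipative part contributes nothing to weak limits. Its conservative part has many copies in an ultrapower of $E$, and every weak limit lies in their closed span. Section 5 combines this with the first step. Section 6 contains the convergence theorems, and Section 7 compares them with the classical ones.

### Relation to Earlier Work

We keep the framework of [12], that is, arbitrary commutative semigroups without topology. In exchange for contractivity on $L^p$ we obtain the following.

1) A splitting theorem without any further hypothesis (Theorem 5.1). As far as we know it is new for $p\ne 2$ even for a single contraction. It reproduces the splitting of [12] whenever both apply.

2) A weak invariance principle and a convergence criterion that use no compactness (Corollary 6.1, Theorem 6.2).

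3) Weak convergence of AM-compact semigroups without positivity and without a fixed vector (Theorem 6.3). For contractions this proves Gerlach's conjecture in the weak operator topology.

4) A strong stability theorem whose Hilbert space analogue is false (Theorem 6.4).

The results of [12] on bounded semigroups and general Banach lattices are not contained in ours. Section 7 shows that contractivity cannot be relaxed.

### Notation and Terminology

Scalars are $\mathbb K\in\{\mathbb R,\mathbb C\}$. Throughout, $1<p<\infty$, and $p\neq2$ unless stated otherwise.

The letter $S$ denotes an Abelian semigroup with zero, directed by $s\le t\iff t\in s+S$. Limits in $s$ refer to this direction. A **contraction semigroup** is a family of linear contractions with $T_0=I$ and $T_{s+t}=T_sT_t$.

An **$L^p$-space** is a Banach space isometric to some $L^p(\mu)$; we may take $\mu$ to be a direct sum of finite measures. An **$L^p$-subspace** is a closed subspace that is itself an $L^p$-space. Disjointness, written $f\perp g$, is determined by the norm (Theorem A.1). So it means the same in an $L^p$-subspace as in the ambient space. We write $M^d$ for the disjoint complement of $M$; sets of this form are the **bands**.

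Primes denote duals and adjoints. The duality map $J$ is defined by $\langle f,Jf\rangle=\|f\|^2=\|Jf\|^2$. On a uniformly convex and uniformly smooth space, $J$ and $J^{-1}$ are uniformly continuous on bounded sets. On $L^p$, the functions $f$ and $Jf$ have the same support. The known facts about $L^p$-subspaces that we use are stated in Appendix A.

## 2. Reversible and Conservative Subspaces

### Norming Vectors

We begin with a second-variation argument. Support properties of this kind are known from the study of extreme contractions, see Kan [16].

**Lemma 2.1.** *Let $R$ be a contraction between two $L^p$-spaces, and let $\|Rf\|=\|f\|$. Then:*

a) $R'J(Rf)=Jf$.

b) *If $p>2$, then $\int|Rf|^{p-2}|Rh|^2\le\int|f|^{p-2}|h|^2$ for all $h$.*

c) *If $p<2$, then $R$ maps $\{f\}^{dd}$ into $\{Rf\}^{dd}$.*

*Proof.* a) The functional $R'J(Rf)$ has norm at most $\|f\|$ and takes the value $\|f\|^2$ at $f$.

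b) The function $\mathbb R\ni t\mapsto\|f+th\|^p-\|Rf+tRh\|^p$ is non-negative, twice differentiable and zero at $0$. So its second derivative at $0$ is non-negative. For real scalars this is the claim. For complex scalars add the inequalities for $h$ and $ih$: the second derivatives of $|f+th|^p$ and $|f+ith|^p$ at $0$ add up to $p^2|f|^{p-2}|h|^2$.

c) By a), we may apply b) to $R'$ and $J(Rf)$, with exponent $p'>2$. It shows that $R'\psi$ vanishes on the support of $f$ whenever $\psi$ vanishes on the support of $Rf$. Hence $\langle Rh,\psi\rangle=0$ for all such $\psi$ and all $h\in\{f\}^{dd}$. ∎

From now on, $T$ is a contraction semigroup on an $L^p$-space $E$. A vector $f$ is **norming** if $\|T_sf\|=\|f\|$ for all $s$. The norming vectors form a closed set.

### Conservativity

An $L^p$-subspace $C\subseteq E$ is **reversible** if every $T_s$ maps $C$ isometrically onto $C$. In this case $T_s$ permutes the bands of $C$. A reversible subspace is **conservative** if every $T$-invariant band $B$ of $C$ satisfies $T_sB=B$ for all $s$. For a single non-singular transformation this is the usual incompressibility condition.

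A continuous seminorm $N$ on an $L^p$-space is **local** if
$$N(f+g)^p=N(f)^p+N(g)^p\qquad\text{whenever } f\perp g.$$

**Lemma 2.2.** *Let $C$ be conservative, and let $N$ be a local seminorm on $C$ with $N\circ T_s\le N$ for all $s$. Then $N\circ T_s=N$ for all $s$.*

*Proof.* Write $C=L^p(\nu)$ and $U_s=T_s|_C$. Applying the Radon–Nikodym theorem to $a\mapsto N(\mathbf 1_a)^p$ on each piece of finite measure gives $N(f)=\|hf\|$ with $0\le h\in L^\infty(\nu)$. Likewise $N(U_sf)=\|h_sf\|$, and $h_s\le h$.

For $c\ge0$, the band $B_c$ of functions supported in $\{h\le c\}$ is the largest band on which $N\le c\|\cdot\|$. The corresponding band for $h_s$ is therefore $U_s^{-1}B_c$, and it contains $B_c$. So $B_c$ is invariant, and conservativity yields $U_s^{-1}B_c=B_c$. As $c$ is arbitrary, $h_s=h$. ∎

**Lemma 2.3.** *Let $C$ be a reversible subspace. Then:*

a) *The contractive projection onto $C$ commutes with $T$. The space $J(C)$ is reversible for $T'$, and it is conservative if and only if $C$ is.*

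b) *If $C$ contains conservative subspaces $C_i$ such that no non-zero element of $C$ is disjoint from all of them, then $C$ is conservative.*

c) *If $C$ is conservative, then so is every reversible subspace of $C$.*

*Proof.* Put $U_s=T_s|_C$.

a) Let $\Pi$ be the contractive projection onto $C$. By Lemma A.3, $J(C)=\operatorname{ran}\Pi'$. By Lemma 2.1 a), $T_s'$ maps this space isometrically onto itself. Hence the range and the kernel of $\Pi$ are both $T$-invariant.

Restriction of functionals identifies $J(C)$ with $C'$, and $T_s'|_{J(C)}$ with $U_s'$. The bands of $C'$ are the annihilators $B^\circ$ of the bands $B$ of $C$, and $U_s'B^\circ=(U_s^{-1}B)^\circ$. This gives the last assertion.

b) Let $B$ be an invariant band of $C$. The seminorm $N=\operatorname{dist}(\cdot,B)$ is local, and
$$N(U_sf)=\operatorname{dist}(f,U_s^{-1}B)\le N(f).$$
By Lemma 2.2 equality holds on each $C_i$. Thus each $C_i$ is disjoint from $U_s^{-1}B\cap B^d$. This band must be zero.

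c) Let $B$ be an invariant band of a reversible subspace $D\subseteq C$. The band $B^{dd}$, formed in $C$, is invariant, and so equals $(U_sB)^{dd}$. An element of $B$ disjoint from $U_sB$ is therefore zero. Since $U_sB$ is a band of $D$, it equals $B$. ∎

## 3. The Conservative Part

Reversible subspaces cannot be added in general.

*Example.* Let $p>2$ and define $H(a,b)=2^{-1/p'}(a+b,a-b)$ on $\ell^p_2$. By Clarkson's inequality $H$ is a contraction. It preserves the norms of $(1,\pm1)$, but not that of $(1,0)$. On $E=\ell^p(\mathbb Z;\ell^p_2)$ put $(Tx)_1=Hx_0$ and $(Tx)_{n+1}=x_n$ for $n\neq0$. The two spaces
$$C_\pm=\{x : x_n\in\mathbb K(1,\pm1)\text{ for }n\le0,\ \ x_n\in\mathbb K H(1,\pm1)\text{ for }n\ge1\}$$
are reversible, and $C_++C_-=E$. Yet $T$ is not an isometry.

The next theorem says that this can only happen for transient motion.

**Theorem 3.1.** *Every contraction semigroup $T$ on an $L^p$-space $E$ has a largest conservative subspace $E_c$. The largest conservative subspace of $T'$ is $J(E_c)$.*

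*Proof.* By Lemma 2.3 a) we may assume $p<2$. It suffices to show that any two conservative subspaces $C$ and $D$ lie in a third. For then the conservative subspaces form a directed family, and the closure of their union is conservative by Lemmas A.3 and 2.3 b).

Let $e$ and $d$ be the band projections of $E=L^p(\mu)$ onto $C^{dd}$ and $D^{dd}$, and let $Z=(C\cup D)^{dd}$. Let $\Sigma_0$ be the $\sigma$-ring generated, modulo null sets, by the supports of the elements of $C$ and of $D$.

*Step 1: for $g\in D$, the vector $(I-e)g$ is norming and $T_seg=eT_sg$.*

By Lemma 2.1 c) the band $eE$ is invariant, so $(I-e)T_s=(I-e)T_s(I-e)$. Hence the local seminorm $g\mapsto\|(I-e)g\|$ on $D$ does not increase under $T$. Lemma 2.2 gives
$$\|(I-e)T_s(I-e)g\|=\|(I-e)g\|.$$
As $T_s$ is contractive, $(I-e)g$ is norming and $eT_s(I-e)g=0$. This proves the claim. By symmetry, $T_sdf=dT_sf$ for $f\in C$.

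*Step 2: $T_s$ transports the sets in $\Sigma_0$.*

Fix $s$. Call a pair $(a,a')\in\Sigma_0\times\Sigma_0$ *linked* if
$$T_s(\mathbf 1_ah)=\mathbf 1_{a'}T_sh\qquad(h\in Z).$$
Let $f\in C$, and put $a=\operatorname{supp}f$ and $a'=\operatorname{supp}T_sf$. By Lemma 2.1 c), $T_s$ maps $\mathbf 1_aZ$ into $\mathbf 1_{a'}E$.

The band $(1-\mathbf 1_a)Z$ is generated by the elements of $C$ disjoint from $f$, together with the vectors $(I-e)g$, $g\in D$. All these vectors are norming, and their images are disjoint from $T_sf$. For the first kind this follows from Theorem A.1, and for the second from Step 1. By Lemma 2.1 c) again, $T_s$ maps $(1-\mathbf 1_a)Z$ into $(1-\mathbf 1_{a'})E$. So $(a,a')$ is linked. The same holds for supports of elements of $D$.

Linked pairs are stable under differences and countable unions. Since $T_sC=C$ and $T_sD=D$, every member of $\Sigma_0$ occurs as the first entry of a linked pair, and also as the second entry of one. Two consequences follow.

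- (α) If $h\in Z$ is norming and $a\in\Sigma_0$, then $\mathbf 1_ah$ is norming. Indeed, $\mathbf 1_ah$ and $(1-\mathbf 1_a)h$ have disjoint images, neither norm increases, and the sum of their $p$-th powers is preserved.
- (β) A finite sum of norming vectors carried by pairwise disjoint members of $\Sigma_0$ is norming, because their images are disjoint.

*Step 3: enlarging $C$ and $D$.*

Define
$$\widetilde C=\{rf\in E : f\in C,\ r \text{ is $\Sigma_0$-measurable on }\operatorname{supp}f\},$$
and define $\widetilde D$ in the same way. For fixed $f$ the functions $rf$ form an $L^p$-subspace. By Theorem A.2, countably many of these subspaces always lie in a single one. So $\widetilde C$ is an $L^p$-subspace by Lemma A.3, and any two of its elements are $\Sigma_0$-measurable multiples of a common $f\in C$.

By (α) and (β), $T_s$ is isometric on $\widetilde C$. By Step 2, $T_s\widetilde C=\widetilde C$. Lemma 2.3 b) shows that $\widetilde C$ is conservative. The same applies to $\widetilde D$.

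If $f\in\widetilde C$, its support is $\sigma$-finite. Hence there is $g_0\in D$ with $df=\mathbf 1_{\operatorname{supp}g_0}f$, and in particular $df\in\widetilde C$. By Steps 1 and 2, $T_s$ commutes with $d$ on $\widetilde C$.

*Step 4: the angle between $\widetilde C$ and $\widetilde D$ is constant in time.*

Call $g\in\widetilde D$ a *partner* of $f\in\widetilde C$ if
$$\|\mathbf 1_ag\|=\|\mathbf 1_a\,df\|\qquad(a\in\Sigma_0).$$
The Radon–Nikodym theorem provides a partner of the form $rg_0$, with $g_0$ as above. It also shows that $|g|$ is determined by $f$. If $g$ is a partner of $f$, then $rg$ is a partner of $rf$. By Steps 2 and 3, $T_sg$ is a partner of $T_sf$.

Let $\Gamma$ be the group of unimodular scalars, with normalized Haar measure. For $\lambda\in\mathbb K$ and $f\in\widetilde C$ with partner $g$, put
$$N_\lambda(f)^p=\int_\Gamma\|df+\lambda\gamma g\|^p\,\mathrm d\gamma=\int k\,\mathrm d\mu,\qquad k:=\int_\Gamma|df+\lambda\gamma g|^p\,\mathrm d\gamma .$$
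The function $k$ depends only on $|df|$ and $|g|$, so $N_\lambda$ is well defined. Moreover,
$$N_\lambda(rf)^p=\int|r|^pk\,\mathrm d\mu\qquad\text{and}\qquad N_\lambda(f)\le(1+|\lambda|)\|f\|.$$
Hence $N_\lambda$ is a local seminorm on $\widetilde C$. It satisfies
$$N_\lambda(T_sf)^p=\int_\Gamma\|T_s(df+\lambda\gamma g)\|^p\,\mathrm d\gamma\le N_\lambda(f)^p .$$
By Lemma 2.2 we have equality. The integrands are continuous in $\gamma$, so $df+\lambda g$ is norming for every $\lambda$.

*Step 5: every element of $C+D$ is norming.*

Let $f\in C$ and $g\in D$. Put $a=\operatorname{supp}f\cap\operatorname{supp}g$ and $f_1=\mathbf 1_af$, so that $df_1=f_1$. A partner $g_1$ of $f_1$ has support $a$. Hence $\mathbf 1_ag=rg_1$ for some $\Sigma_0$-measurable $r$.

Approximating $r$ by simple functions exhibits $f+g$ as a limit of vectors
$$(1-\mathbf 1_a)f+(1-\mathbf 1_a)g+\sum_j\mathbf 1_{a_j}(f_1+\lambda_jg_1),$$
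where $(a_j)$ is a finite partition of $a$ in $\Sigma_0$. These vectors are norming by Step 4, (α) and (β).

*Step 6: conclusion.*

Let $G$ be the smallest $L^p$-subspace containing $C+D$. Since $p<2$, Step 5 and Lemma A.5 show that each $T_s$ is isometric on $G$. Since $T_s(C+D)=C+D$, Lemma A.3 c) gives $T_sG=G$. Finally $G\subseteq Z$, so $G$ is conservative by Lemma 2.3 b). ∎

We call $E_c$ the **conservative part** of $T$, and denote the contractive projection onto it by $P$.

## 4. The Group at Infinity

### The Isometric Asymptote

We use the familiar limit isometry construction [17, 19]. Every $T_s$ is isometric for the seminorm $x\mapsto\lim_s\|T_sx\|$. A commutative semigroup of isometries extends to surjective isometries on a larger space [5]. So there are a Banach space $X$, a representation $U$ of $S$ by surjective isometries on $X$, and a contraction $A:E\to X$ such that
$$\|Ax\|=\lim_s\|T_sx\|,\qquad AT_s=U_sA,\qquad X_0:=\bigcup_{u\in S}U_u^{-1}AE\ \text{ is dense in }X .$$
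The union is increasing. The formula for the norm shows that $X$ inherits uniform convexity and uniform smoothness from $E$.

Define non-linear maps $v_s:X\to E$ by
$$v_s(\xi)=J^{-1}A'J(U_s\xi).$$
They satisfy $\|v_s(\xi)\|\le\|\xi\|$ and are uniformly equicontinuous on bounded sets.

Fix an ultrafilter $\mathcal U$ on $S$ containing all the sets $s+S$. The ultrapower $\widehat E=E_{\mathcal U}$ is an $L^p$-space with dual $(E')_{\mathcal U}$, see [15]. It contains $E$ as the constant nets, and $T$ extends to a contraction semigroup $\widehat T$ on it. Call a map $\sigma:S\to S$ a **delay** if $\sigma(s)\ge s$ for all $s$, and put
$$V_\sigma\xi=\big(v_{\sigma(s)}(\xi)\big)_{\mathcal U}\in\widehat E .$$
Finally, let $\Omega$ be the set of all weak cluster points of orbits $(T_sx)_s$, $x\in E$. Let $Y$ be its closed linear span.

**Proposition 4.1.** *With this notation:*

a) *For $x\in E$ and $\xi,\eta\in X$, the nets $v_s(Ax)-T_sx$ and $v_s(\xi+\eta)-v_s(\xi)-v_s(\eta)$ tend to $0$ in norm.*

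b) *Each $V_\sigma$ is a linear isometry, and $\widehat T_tV_\sigma=V_\sigma U_t$ for all $t$.*

c) *$X$ is an $L^p$-space.*

d) *For $\xi\in X$, every weak cluster point of $(v_s(\xi))_s$ lies in $Y$.*

*Proof.* Let $x\in E$, $z_r=T_rx$ and $c=\|Ax\|$. The functional $\varphi_r=A'J(Az_r)$ satisfies $\|\varphi_r\|\le c$ and $\langle z_r,\varphi_r\rangle=c^2$, while $\|z_r\|\to c$. Hence $\|\varphi_r+Jz_r\|\to2c$. Uniform convexity of $E'$ gives $\varphi_r-Jz_r\to0$. Applying $J^{-1}$, we obtain
$$\lim_r\|v_{u+r}(\xi)-T_rx\|=0\qquad\text{if }\xi=U_u^{-1}Ax. \tag{4.1}$$
For $u=0$ this is the first assertion of a).

A net $(c_s)_s$ converges if $(c_{u+r})_r$ does, and to the same limit. So by (4.1), for $\xi,\eta\in X_0$, $\alpha\in\mathbb K$ and $t\in S$, the nets
$$v_s(\alpha\xi+\eta)-\alpha v_s(\xi)-v_s(\eta),\qquad \|v_s(\xi)\|-\|\xi\|,$$
$$T_tv_s(\xi)-v_s(U_t\xi),\qquad Av_s(\xi)-U_s\xi$$
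tend to $0$. Equicontinuity extends this to all $\xi,\eta\in X$. This proves a) and b).

c) Define a contraction $W:\widehat E\to X$ by letting $W(x_s)_{\mathcal U}$ be the weak limit of $U_s^{-1}Ax_s$ along $\mathcal U$. The last of the four limits shows that $WV_{\mathrm{id}}=I$. Thus $V_{\mathrm{id}}X$ is the range of a contractive projection on $\widehat E$, and Theorem A.2 applies.

d) Let $\varphi\in E'$ annihilate $Y$. By weak compactness, $\langle T_rx,\varphi\rangle\to0$ for all $x$. By (4.1) and equicontinuity, $\langle v_s(\xi),\varphi\rangle\to0$ for all $\xi$. Now apply the Hahn–Banach theorem. ∎

### The Dissipative Part

Let $X_d$ be the closed linear span of the bands $B\cap(U_tB)^d$, where $B$ runs through the $U$-invariant bands of $X$ and $t$ through $S$. This is a band, and it is invariant under all $U_s^{\pm1}$. Its disjoint complement $X_c$ is conservative for $U$ by construction. We have $X=X_c\oplus X_d$.

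**Lemma 4.2.** *Let $p>2$ and $\xi\in X_d$. Then $v_s(\xi)\to0$ weakly.*

*Proof.* We first show that
$$V_\sigma X_d\perp Y\quad\text{in }\widehat E\text{, for every delay }\sigma. \tag{4.2}$$
Write $V=V_\sigma$. It suffices to consider $\eta\in B\cap(U_tB)^d$ with $B$ an invariant band. Let $b_s$ be the band projection of $\widehat E$ onto $(VU_s^{-1}B)^{dd}$. The net $(b_s)$ increases, so it converges strongly.

Put $f_s=VU_s^{-1}\eta$. If $s\ge t+r$, then $U_s^{-1}\eta$ lies in $U_s^{-1}B$ and is disjoint from $U_s^{-1}U_tB\supseteq U_r^{-1}B$. Hence $f_s=(b_s-b_r)f_s$.

Furthermore $\widehat T_sf_s=V\eta$, and both vectors have norm $\|\eta\|$. For $x\in E$, Lemma 2.1 b) and Hölder's inequality now give
$$\int|V\eta|^{p-2}|T_sx|^2\le\int|f_s|^{p-2}|x|^2\le\|\eta\|^{p-2}\,\|(b_s-b_r)x\|^2 ,$$
the integrals being taken in $\widehat E$. Since $(b_sx)$ is a Cauchy net, the left-hand side tends to $0$.

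The map $y\mapsto(\int|V\eta|^{p-2}|y|^2)^{1/2}$ is a continuous seminorm on $E$, hence weakly lower semicontinuous. So it vanishes on $\Omega$, and therefore on $Y$. This proves (4.2).

Suppose now that $z\neq0$ is a weak cluster point of $(v_s(\xi))_s$. Choose a delay $\sigma$ with
$$\operatorname{Re}\langle v_{\sigma(s)}(\xi),Jz\rangle\ge\|z\|^2/2\qquad(s\in S).$$
Then $\langle V_\sigma\xi,Jz\rangle\ne0$, so $V_\sigma\xi$ is not disjoint from $z$. But $z\in Y$ by Proposition 4.1 d), which contradicts (4.2). ∎

## 5. The Main Result

**Theorem 5.1 (Splitting Theorem).** *Let $T=(T_s)_{s\in S}$ be a contraction semigroup on a real or complex $L^p$-space $E$, where $1<p<\infty$ and $p\neq2$. Let $P$ be the contractive projection onto its conservative part $E_c$. Then:*

a) *$P$ commutes with $T$. The space $E_c$ is an $L^p$-space, and $T$ acts on it conservatively by surjective isometries.*

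b) *$\lim_s T_s(I-P)=0$ in the weak operator topology.*

c) *$T$ converges in the weak operator topology if and only if it acts as the identity on $E_c$. In this case the limit is $P$.*

*Proof.* a) follows from Theorem 3.1 and Lemma 2.3 a).

b) The projection onto the conservative part of $T'$ is $P'$. So the assertion is self-dual, and we may assume $p>2$. It suffices to prove $Y\subseteq E_c$. For then every weak cluster point of an orbit in $\ker P$ lies in $E_c\cap\ker P=\{0\}$.

Apply Theorem 3.1 to $\widehat T$, and let $\widehat E_c$ be its conservative part. By Proposition 4.1, each $V_\sigma X_c$ is a conservative subspace for $\widehat T$. Hence all these spaces lie in $\widehat E_c$.

Let $y$ be a weak cluster point of $(T_sx)_s$, and let $\xi$ be the component of $Ax$ in $X_c$. By Proposition 4.1 a) and Lemma 4.2, $y$ is a weak cluster point of $(v_s(\xi))_s$. Suppose that $\varphi=(\varphi_s)_{\mathcal U}$ annihilates $\widehat E_c$, and let $\varepsilon>0$. For each $s$ choose $\sigma(s)\ge s$ with
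$$|\langle v_{\sigma(s)}(\xi)-y,\varphi_s\rangle|\le\varepsilon .$$
Then $|\langle y,\varphi\rangle|=|\langle y-V_\sigma\xi,\varphi\rangle|\le\varepsilon$. By the Hahn–Banach theorem, $y\in\widehat E_c$. Thus $Y\subseteq\widehat E_c$.

Let $G$ be the smallest $L^p$-subspace of $\widehat E$ containing $\Omega$. Then $G\subseteq E\cap\widehat E_c$, so every $T_t$ is isometric on $G$.

The set of weak cluster points of an orbit is the decreasing intersection of the weakly compact closures of its tails. Hence $T_t$ maps this set onto itself, and so $T_t\Omega=\Omega$. Lemma A.3 c) gives $T_tG=G$. So $G$ is a reversible subspace of $\widehat E_c$, and it is conservative by Lemma 2.3 c). As $G\subseteq E$, we conclude that $Y\subseteq G\subseteq E_c$.

c) One implication follows from b). Conversely, let $T_s\to Q$ weakly. Then $Q$ is a contractive projection onto the fixed space $F$ of $T$, and $F\subseteq E_c$ by b). Hence $T_s\to P$ precisely when $F=E_c$. ∎

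In c), and only there, "converges" is to be read as "converges to $P$". Weak convergence to a smaller projection is possible, as every mixing measure-preserving transformation shows. In general, b) says that $T$ converges weakly if and only if $T|_{E_c}$ does.

**Remarks 5.2.**

1) If $E$ is separable, we may write $E_c=L^p(\nu)$ over a standard measure space. By Lamperti's theorem [18],
$$T_sf=\gamma_s\Big(\frac{\mathrm d(\nu\circ\tau_s)}{\mathrm d\nu}\Big)^{1/p}f\circ\tau_s\qquad(f\in E_c),$$
with invertible non-singular maps $\tau_s$ and unimodular functions $\gamma_s$. Conversely, a conservative semigroup of this form is its own conservative part.

2) Suppose that the semigroup at infinity of [12] is non-empty and strongly compact, with minimal projection $P_\infty$. Then $P=P_\infty$. Indeed, $\operatorname{ran}P_\infty\subseteq\Omega\subseteq E_c$. Orbits in $\ker P_\infty$ tend to $0$ in norm, so $E_c\cap\ker P_\infty=\{0\}$. Thus the two contractive projections have the same range.

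3) For $p=2$ the role of $E_c$ is played by the unitary part
$$E_u=\{x: T_s^*T_sx=x=T_sT_s^*x\text{ for all }s\},$$
which reduces $T$. Foguel's argument [7] works for every $S$. The estimate
$$\|(I-T_t^*T_t)T_sx\|^2\le\|T_sx\|^2-\|T_{s+t}x\|^2$$
gives $T_t^*T_t=I$ on $\Omega$. Together with $T_t\Omega=\Omega$ this yields $\Omega\subseteq E_u$. If $T$ is positive, then $E_u$ is the common fixed space of positive contractions. So it is a closed sublattice, and $T$ acts on it by lattice isomorphisms.

## 6. Convergence of Contraction Semigroups

In this section positive semigroups are considered on real spaces.

### Criteria without Compactness

Theorem 5.1 and Remark 5.2 3) give a LaSalle principle for the weak topology.

**Corollary 6.1.** *Let $T$ be a contraction semigroup on $L^p(\mu)$, where $p=2$ is allowed. Then every weak cluster point of an orbit is norming. In particular, $T_s\to0$ weakly if every non-zero orbit loses some norm.*

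For instance, if $\|Tx\|<\|x\|$ for all $x\ne0$, then $T^n\to0$ weakly.

*Example.* Let $L$ generate a contractive $C_0$-semigroup on $L^p(\mu)$, and let $0\le b\in L^\infty(\mu)$. Suppose that no non-zero orbit of $e^{tL}$ vanishes on $\{b>0\}$ at all times. Then $e^{t(L-b)}\to0$ weakly. Indeed, the orbits $u$ of the damped semigroup satisfy
$$\|u(t)\|^p+p\int_0^t\!\!\int b\,|u(r)|^p\,\mathrm d\mu\,\mathrm dr\le\|u(0)\|^p,$$
first for $u(0)\in D(L)$ and then by density. An orbit of constant norm thus has $bu=0$. It is then an undamped orbit, and so it is zero. For $p=2$ this belongs to the classical theory of weak stabilization [3].

As in [12], $S$ is **essentially divisible** if for all $s\in S$ and $n\in\mathbb N$ there are $t_1,t_2\in S$ with $nt_1=s+nt_2$. An example is $\mathbb R_+$.

**Theorem 6.2.** *Let $T$ be a contraction semigroup on a real $L^p$-space that satisfies one of the following conditions:*

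1) *$p\neq2$ and $S$ is essentially divisible;*

2) *$T$ is positive, where $p=2$ is allowed.*

*If $T$ does not converge weakly, then there are $t\in S$ and a norming vector $f\neq0$ such that*
$$T_{s+t}f\perp T_sf\qquad\text{for all }s\in S.$$
*Under condition 2) one can take $f\ge0$.*

*Proof.* Let $p\ne2$ and $U_s=T_s|_{E_c}$. Suppose that $U_tB\not\subseteq B$ for some $t$ and some band $B$ of $E_c$. Then any non-zero $f\in B\cap U_t^{-1}(B^d)$ has the required property. If $T$ is positive, then $T_s|f|\ge|T_sf|$, and comparing norms gives equality. So we may replace $f$ by $|f|$.

Otherwise each $U_t$ commutes with all band projections of $E_c$. It is then multiplication by a function with values $\pm1$, so $U_t^2=I$ and $|U_tf|=|f|$. We show that $U$ is trivial, which by Theorem 5.1 b) makes $T$ weakly convergent.

Under 1), write $2t_1=s+2t_2$ to get $U_s=I$. Under 2), let $f\in E_c$. Then $T_t|f|=|U_tf|=|f|$, so $|f|\in\Omega\subseteq E_c$. Hence $f^\pm\in E_c$, and $U_tf^\pm=|U_tf^\pm|=f^\pm$.

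For $p=2$ argue in the same way on the sublattice $E_u$. A lattice isometry of $E_u$ that fixes all bands is the identity. ∎

In particular, a positive contraction semigroup converges weakly as soon as one $T_s$ maps non-zero positive functions to strictly positive ones. This is one of the convergence conditions in [12], now without the compactness and order assumptions made there.

### AM-Compact Semigroups

An operator is **AM-compact** if it maps order intervals to relatively compact sets. Integral operators whose kernel $k$ is such that $|k|$ defines a bounded operator have this property [12, Appendix A]. So does every bounded operator on $\ell^p$.

Call $T$ **asymptotically AM-compact** if for all $u\in E_+$ and $\varepsilon>0$ there is $s$ such that $T_s\{f:|f|\le u\}$ is covered by finitely many $\varepsilon$-balls. This holds if one $T_s$ is AM-compact. It also holds if $T$ is $E_y$-to-$E$ quasi-compact in the sense of [12] for a quasi-interior point $y$, since $\|(u-cy)^+\|\to0$ as $c\to\infty$. The ideal $E_y$ need not be invariant.

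**Theorem 6.3.** *Let $T$ be an asymptotically AM-compact contraction semigroup on an $L^p$-space. Then:*

a) *$E_c$ is isometric to some $\ell^p(I)$, and each $T_s$ permutes the unit vectors up to unimodular factors.*

b) *Let $\mathbb K=\mathbb R$ and $S=\mathbb R_+$, and let $T$ be strongly continuous on $(0,\infty)$. Then $T_s$ converges weakly to the contractive projection onto the fixed space. For positive $T$ this also holds when $p=2$.*

c) *Let $S=\mathbb N_0$. Then $T$ converges weakly if and only if $T_1$ has no unimodular eigenvalue other than $1$. For $\mathbb K=\mathbb R$, eigenvalues refer to the complexification, and only roots of unity need to be excluded.*

*Proof.* a) Let $f\in E_c$. Every $T_s$ is isometric on $\{g\in E_c:|g|\le|f|\}$, so this set is totally bounded. If $E_c$ had a non-atomic part, then Rademacher multiples of a non-zero $f$ in that part would form an infinite separated subset. Hence $E_c$ is atomic. The rest follows from Theorem A.1.

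b) The vectors $\pm e_i$ form a discrete subset of $\ell^p(I)$. So $s\mapsto T_se_i$ is constant on $(0,\infty)$. From $T_sT_se_i=T_se_i$ and injectivity on $E_c$ we get $T_se_i=e_i$. Theorem 5.1 b) gives $T_s\to P$.

For $p=2$ and positive $T$, the argument of a) shows that the sublattice $E_u$ is atomic. Its normalized positive atoms are permuted by $T$, and we conclude as before.

c) An infinite orbit in $I$ would contain a forward half-orbit. This would span an invariant band that is not mapped onto itself, contrary to conservativity. So $E_c$ is an $\ell^p$-sum of finite-dimensional invariant subspaces, one for each cycle.

On each of them $T_1$ is diagonalizable over $\mathbb C$ with unimodular eigenvalues, and it has finite order if $\mathbb K=\mathbb R$. The spectral condition therefore makes $T$ trivial on $E_c$. Its necessity is clear. ∎

For $p=2$ both b), without positivity, and c) fail. Consider a plane rotation for b). For c), take a unitary operator on $\ell^2$ with a continuous spectral measure whose Fourier coefficients do not tend to $0$.

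### Strong Stability

**Theorem 6.4.** *Let $T$ be a single contraction on an $L^p$-space whose spectrum omits a point of the unit circle. Suppose that $p>2$ or that $\mathbb K=\mathbb R$. Then $T^n(I-P)\to0$ strongly.*

*Proof.* In the notation of Section 4 we have to show $\ker P\subseteq\ker A$.

We first prove that some power of $U$ fixes all bands of $X$. Let $|\lambda|=1$ with $\lambda\notin\sigma(T)$. The inequality $\|T^nx\|\le K\|T^n(\lambda-T)x\|$ passes to the limit. It shows that $\lambda-U$ is bounded below on $X$, or on its complexification.

Let $n\in\mathbb N$, and suppose that $U^{n!}$ does not fix all bands. As in the proof of Theorem 6.2, there is a band $B_0\neq\{0\}$ disjoint from $U^{n!}B_0$. For $k=1,\dots,n$ put
$$B_k=B_{k-1}\cap U^{-k}(B_{k-1}^d).$$
These bands are non-zero. Indeed, $B_k=\{0\}$ would mean that $B_{k-1}\subseteq B_0$ is invariant under $U^k$, hence under $U^{n!}$, and so is zero itself.

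For a unit vector $\xi\in B_n$, the vectors $\xi,U\xi,\dots,U^n\xi$ are pairwise disjoint. Then $\eta=\sum_{k=0}^n\lambda^{-k}U^k\xi$ satisfies $\|\eta\|=(n+1)^{1/p}$ and $\|(\lambda-U)\eta\|\le2$. This is impossible for large $n$. So some $U^N$ is multiplication by a unimodular function.

If $\mathbb K=\mathbb R$, then $U^{2N}=I$ and so $A(I-T^{2N})=0$. By Theorem 5.1 b) and the mean ergodic theorem, $\ker P$ lies in the closure of $\operatorname{ran}(I-T^{2N})$. This settles the real case.

Let $p>2$. The operator $(U')^{-N}$ on the $L^{p'}$-space $X'$ is multiplication by a unimodular function $m$. For $\varphi=J\xi$ we have
$$\|A'(m^n\varphi)\|=\|v_{nN}(\xi)\|\longrightarrow\|\varphi\|. \tag{6.1}$$
Let $R:(X')_{\mathcal U}\to(E')_{\mathcal U}$ be induced by $A'$, and put $V\varphi=(m^n\varphi)_{\mathcal U}$. By (6.1), $RV$ is an isometry, so it preserves disjointness. Since $|V\varphi|=|\varphi|$ and $p'<2$, Lemma 2.1 c) gives $A'\varphi=R\varphi\in\{RV\varphi\}^{dd}$.

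Hence $A'$ preserves disjointness, and $\varphi\mapsto\|A'\varphi\|$ is a local seminorm. It has the form $\|h\varphi\|$, so it is unchanged when $\varphi$ is multiplied by $m^n$. By (6.1), $A'$ is an isometry.

As $T'A'=A'U'$, the space $A'X'$ is reversible for $T'$. It is conservative, because $(U')^N$ fixes all bands. Therefore $A'X'\subseteq\operatorname{ran}P'$, which means that $\ker P\subseteq\ker A$. ∎

We do not know whether Theorem 6.4 holds for complex scalars and $p<2$.

## 7. Conclusion: Comparison with the Classical Theorems

### Historical Remarks

The unitary part of a Hilbert space contraction goes back to Sz.-Nagy, Foiaş and Langer, see [22]. Foguel [7] proved weak stability on its complement. Applied on $L^2$ of an invariant measure, this became a standard tool for Markov operators [9]. That route requires contractivity on $L^2$, whereas Theorem 5.1 assumes it for one exponent only.

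Greiner [13] proved strong convergence of positive contractive $C_0$-semigroups on $L^p$ that contain a kernel operator and have a strictly positive fixed vector. Gerlach and Glück [10] identified AM-compactness as the relevant property and removed time regularity. Glück and Haase [12] replaced the fixed vector by an order bound.

The idea that contractivity on a real $L^p$-space, $p\neq2$, can substitute for positivity is developed by Glück in [11], following Krasnosel'skiĭ and Lyubich. He obtains strong convergence for eventually norm continuous semigroups.

### What the New Theorems Add

For $1<p<\infty$, Greiner's theorem follows from Theorem 6.3 b). The fixed vector and AM-compactness make the tails of the orbits relatively compact, so weak convergence becomes strong. That is the only purpose of the fixed vector, and for $p\ne2$ it is also the only place where positivity is used. The example in [21] shows that "weakly" cannot be replaced by "strongly" in Theorem 6.3 b).

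The stability theorem of Arendt–Batty and Lyubich–Vũ [2, 19] requires a countable peripheral spectrum. For completely non-unitary Hilbert space contractions, a peripheral spectrum of measure zero suffices [22]. Theorem 6.4 needs only one missing point. This is false for $p=2$, where a completely non-unitary contraction can be similar to a unitary operator whose spectrum is a proper arc [22, Chapter IX].

Some time regularity is needed in Theorem 6.3 b). The translation group on $\ell^p(\mathbb Q)$, composed with a non-zero additive map $\mathbb R\to\mathbb Q$, does not converge weakly; this representation appears in [10].

Finally, contractivity cannot be weakened to $\sup_n\|T^n\|\le1+\varepsilon$, even for positive operators. Foguel's operator [8] shows this on every $\ell^p$. Let $R$ and $L$ be the right and left shifts on $\ell^p(\mathbb N_0)$, let $D$ be the coordinate projection onto $\{3^k:k\in\mathbb N\}$, and put
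$$T=\begin{pmatrix}L&\varepsilon D\\0&R\end{pmatrix}.$$
The upper right entry of $T^n$ is $\varepsilon$ times a $0$–$1$ matrix. That matrix has at most one non-zero entry in each row and column, since an interval $[m/2,m]$ contains at most one power of $3$. So $\|T^n\|\le1+\varepsilon$.

There are no unimodular eigenvalues. Yet the first component of $T^n(0,e_0)$ is $\varepsilon e_0$ whenever $n=2\cdot3^k+1$. So $T^n$ does not converge weakly, in contrast with Theorem 6.3 c).

## Appendix A. $L^p$-Subspaces

As before, $1<p<\infty$ and $p\ne2$, and $F$ is a real or complex $L^p$-space.

**Theorem A.1** (Lamperti [18]). *Two vectors $f,g\in F$ are disjoint if and only if*
$$\|f+g\|^p+\|f-g\|^p=2\|f\|^p+2\|g\|^p.$$
*In particular, linear isometries between $L^p$-spaces preserve and reflect disjointness.*

**Theorem A.2** (Andô [1], Tzafriri, Bernau–Lacey [4]). *A closed subspace $C\subseteq F$ is an $L^p$-subspace if and only if it is the range of a contractive projection. In this case the supports of its elements form a $\sigma$-ring $\Sigma_C$ modulo null sets. For $f\in C$, the elements of $C$ supported in $\operatorname{supp}f$ are exactly the functions $rf\in F$ with $r$ measurable for $\Sigma_C$.*

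**Lemma A.3.**

a) *The contractive projection $\Pi$ onto an $L^p$-subspace $C$ is unique, and $\operatorname{ran}\Pi'=J(C)$.*

b) *Intersections of $L^p$-subspaces, and closures of upward directed unions of them, are $L^p$-subspaces. So every $M\subseteq F$ lies in a smallest $L^p$-subspace $\operatorname{env}M$.*

c) *A linear isometry $R$ from $\operatorname{env}M$ into an $L^p$-space has range $\operatorname{env}(RM)$.*

*Proof.* a) Lemma 2.1 a) gives $J(C)\subseteq\operatorname{ran}\Pi'$. The same argument for $\Pi'$ gives the reverse inclusion. So $C$ determines $\ker\Pi$.

b) Let $\Pi_1,\Pi_2$ be contractive projections. By strict convexity, the intersection of their ranges is the fixed space of $(\Pi_1+\Pi_2)/2$. The mean ergodic projection onto this space is contractive. For a downward or upward directed family, any weak operator cluster point of the projections is a contractive projection onto the required space.

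c) The image of $\operatorname{env}M$ and the preimage of $\operatorname{env}(RM)$ are $L^p$-subspaces containing $RM$ and $M$, respectively. ∎

**Theorem A.4** (Plotkin, Rudin, Hardin; see [14]). *Suppose that $p$ is not an even integer. Every linear isometry from a finite-dimensional subspace $M\subseteq F$ into an $L^p$-space extends to a linear isometry on an $L^p$-subspace containing $M$.*

The last lemma combines this with a fixed space argument familiar from the theory of envelopes [6].

**Lemma A.5.** *Let $p<2$. A contraction $R$ on $F$ that is isometric on a linear subspace $M$ is isometric on $\operatorname{env}M$.*

*Proof.* By Lemma A.3 b) we may assume $\dim M<\infty$. By Theorem A.4, $R|_M$ extends to an isometry $R_0$ on $\operatorname{env}M$. Let $\Pi$ be the contractive projection onto the range of $R_0$.

The contraction $K=R_0^{-1}\Pi R$ on $F$ fixes $M$ pointwise. Its fixed space is an $L^p$-subspace by the mean ergodic theorem, so it contains $\operatorname{env}M$. For $f\in\operatorname{env}M$ we obtain $\|f\|=\|Kf\|\le\|Rf\|$. ∎
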